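\documentclass{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[letterpaper,margin=35mm]{geometry}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}[lem]{Corollary}

\newcommand\C{{\mathbb C}}
\newcommand\Z{{\mathbb Z}}
\newcommand\Conf{{\mathscr C}}

\begin{document}
\title{Bicritical coverings with a periodic cycle: a short proof of connectedness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
  We give a short proof of Bartholdi's theorem that the bicritical degree-$d$ branched self-coverings of $S^2$ with a critical point of period $n$ form a path connected space. The proof uses no dynamics, and shows that the cycle may be held fixed along the path.
\end{abstract}
\maketitle

\section{Introduction}
Fix integers $d\ge2$ and $n\ge1$. Call a branched self-covering of $S^2=\C\cup\{\infty\}$ \emph{bicritical} if it has degree $d$ and two critical points of local degree $d$; by the Riemann--Hurwitz formula it then has no others. Throughout, branched coverings and homeomorphisms preserve orientation, and spaces of maps carry the topology of uniform convergence. Set
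\[\mathscr P_{d,n}=\{f\text{ bicritical}:\text{some critical point of $f$ has exact period }n\}.\]
The purpose of this note is to give a new proof of the following result.
\begin{mainthm}[Bartholdi~\cite{bartholdi}]\label{thm:main}
  Any two maps in $\mathscr P_{d,n}$ are joined by a path in $\mathscr P_{d,n}$.
\end{mainthm}

This is the topological counterpart of Milnor's question~\cite{milnor} on the connectedness of the curve of quadratic rational maps with an $n$-periodic critical point. Our paths do not stay among rational maps, and we make no claim about that question.

\subsection{Maps with prescribed values}
We deduce Theorem~\ref{thm:main} from a statement in which source and target are unrelated. Let $m\ge0$, and let $a=(a_0,\dots,a_m)$ and $b=(b_0,\dots,b_m)$ each be a list of distinct points of $S^2$. Put
\begin{align*}
  \mathscr X(a,b)&=\{f\text{ bicritical}: a_0\text{ is critical, and }f(a_i)=b_i\text{ for }0\le i\le m\},\\
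  \mathscr X^\circ(a,b)&=\{f\in\mathscr X(a,b):\text{none of }a_1,\dots,a_m\text{ is critical}\}.
\end{align*}
\begin{mainthm}\label{thm:values}
  For all such $a,b$, both $\mathscr X(a,b)$ and $\mathscr X^\circ(a,b)$ are path connected.
\end{mainthm}
When $b$ is the cyclic shift of $a$, this says that two bicritical maps with the same marked critical cycle can be deformed into each other without moving the cycle. The statement about $\mathscr X^\circ$ accounts for the marked version of Theorem~\ref{thm:main} treated in~\cite{bartholdi}, in which the second critical point must stay off the cycle.

Bartholdi's proof (we refer to the arXiv version of April 2022) reduces Theorem~\ref{thm:main} to the transitivity of a group of pairs of mapping classes on a set of isotopy classes of maps. It then encodes a particular polynomial by a biset, computes from it four families of identities for lifts of Dehn twists, and uses these to carry twists around the cycle by induction. The computation and the induction can both be avoided. A twist around two points of the target may be lifted with those points on \emph{different} sheets of the covering, and it then disappears in a single step.

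\subsection{Sketch of proof}
Let $p(z)=z^d$, and let $\Conf$ be the space of ordered configurations of $m$ distinct points in $\C$. We may assume $a_0=b_0=\infty$.
\begin{enumerate}
\item The maps in $\mathscr X(a,b)$ are the compositions $\phi^{-1}\circ p\circ\psi$, for homeomorphisms $\psi,\phi$ fixing $\infty$ such that the configurations $x=(\psi(a_i))_{i\ge1}$ and $y=(\phi(b_i))_{i\ge1}$ satisfy $y=p(x)$.
\item The space of all pairs $(\psi,\phi)$ is path connected and fibres over $\Conf\times\Conf$. It is therefore enough to push paths in $\Conf\times\Conf$ into the graph $\{y=p(x)\}$.
\item This is possible because the fundamental group of the graph surjects onto that of $\Conf\times\Conf$. The reason is that, if $x_j$ turns around $e^{2\pi\sqrt{-1}/d}x_i$, then $x_j^d$ turns around $x_i^d$ while the braid traced by $x$ is trivial.
\end{enumerate}

\subsection{Acknowledgments}
Theorem~\ref{thm:main} is due to Bartholdi, and the ideas of fibring over configurations, of using the uniqueness of the bicritical covering, and of lifting twists all appear in~\cite{bartholdi}. The graph above, with its two projections, is a planar version of the correspondence on moduli space used by Bartholdi and Nekrashevych~\cite{bartholdi-n} and by Koch~\cite{koch}. Hironaka and Koch~\cite{hironaka-koch} used the fundamental groups of such a correspondence to study the connectedness of deformation spaces. The end of the proof of Lemma~\ref{lem:braid} is the argument of Goursat's lemma. No result of these papers is used below.

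\section{Configurations and their $d$-th powers}
We let maps act on tuples coordinatewise, so $p(x)=(x_1^d,\dots,x_m^d)$. Consider
\[\Conf=\{x\in\C^m:x_i\ne x_j\text{ for }i\ne j\},\qquad
  \mathscr U=\{x\in\C^m:p(x)\in\Conf\},\qquad
  \mathscr U^\circ=\mathscr U\cap(\C^*)^m.\]
Each of these is the complement in $\C^m$ of finitely many complex hyperplanes, so is path connected. We have $\mathscr U^\circ\subseteq\mathscr U\subseteq\Conf$, and all three contain the basepoint $*=(1,2,\dots,m)$. There are two maps $\mathscr U^\circ\to\Conf$, namely the inclusion $\iota$ and the power map $p$.

For $i<j$, call $y\in\C^m$ an \emph{$(i,j)$-collision} if $y_i=y_j$ is the only equality among its coordinates. Letting the $j$-th coordinate vary in a small closed round disc centred at $y_j$, with the other coordinates fixed, gives a disc $D\subset\C^m$ with $D\setminus\{y\}\subset\Conf$. The counterclockwise loop $\partial D$, joined to a basepoint by any path in $\Conf$, is an \emph{$(i,j)$-meridian}. We need one classical fact about the pure braid group $\pi_1(\Conf)$:
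\begin{equation}\label{eq:meridians}
  \text{\emph{a normal subgroup containing an $(i,j)$-meridian for every $i<j$ is the whole group.}}
\end{equation}
Indeed, Artin's generators of the pure braid group are meridians (\cite{artin}; see also~\cite[\S9.3]{farb-margalit}), and all $(i,j)$-meridians are conjugate because the set of $(i,j)$-collisions is path connected.

\begin{lem}\label{lem:braid}
  The homomorphism $(\iota_*,p_*)\colon\pi_1(\mathscr U^\circ,*)\to\pi_1(\Conf,*)\times\pi_1(\Conf,p(*))$ is onto.
\end{lem}
\begin{proof}
  We first check that $\iota_*$ and $p_*$ are each onto. Let $S=\{z\in\C^*:|\arg z|<\pi/d\}$. Since $p$ is injective on $S$, we have $\Conf\cap S^m\subseteq\mathscr U^\circ$. Every loop $\gamma$ in $\Conf$ based at a configuration of positive reals is homotopic to a loop in $\Conf\cap S^m$: slide the basepoint to the right by a large real number $R$, follow $\gamma+(R,\dots,R)$, and slide back. Applied at $*$, this shows that $\iota_*$ is onto. Applied at $p(*)$, and followed by taking principal $d$-th roots, it shows that $p_*$ is onto.

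  It follows that $N=p_*(\ker\iota_*)$ is a normal subgroup of $\pi_1(\Conf,p(*))$. We claim that it is the whole group. Given $i<j$, take an $(i,j)$-collision $y\in(\C^*)^m$. Since $d\ge2$, we may choose $x$ with $p(x)=y$ and $x_i\ne x_j$. Then $x$ lies in the open set $\Conf\cap(\C^*)^m$, and $p\colon\C^m\to\C^m$ is a local homeomorphism at $x$. So a sufficiently small disc $D$ at $y$, as above, lifts under $p$ to a disc $\widetilde D\subset\Conf\cap(\C^*)^m$. Its boundary lies in $\mathscr U^\circ$, because $\partial D\subset\Conf$. Join $\partial\widetilde D$ to $*$ by a path in $\mathscr U^\circ$, obtaining $\ell\in\pi_1(\mathscr U^\circ,*)$. Then $p_*(\ell)$ is an $(i,j)$-meridian, whereas $\iota_*(\ell)=1$ because $\widetilde D\subset\Conf$. The claim now follows from~\eqref{eq:meridians}.

  Finally, given a pair $(\alpha,\beta)$, choose $u$ with $\iota_*(u)=\alpha$, and then $k\in\ker\iota_*$ with $p_*(k)=p_*(u)^{-1}\beta$. The product $uk$ maps to $(\alpha,\beta)$.
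\end{proof}

Let $\Gamma=\{(x,p(x)):x\in\mathscr U\}$ and $\Gamma^\circ=\{(x,p(x)):x\in\mathscr U^\circ\}$ be the graphs of $p$ in $\Conf\times\Conf$.

\begin{cor}\label{cor:push}
  Every path in $\Conf\times\Conf$ with endpoints in $\Gamma$ is homotopic, rel endpoints, to a path in $\Gamma$. The same holds for $\Gamma^\circ$.
\end{cor}
\begin{proof}
  Both graphs are path connected. After joining the endpoints to $(*,p(*))$ within the graph in question, we may thus assume that the path is a loop at that point. By Lemma~\ref{lem:braid} it is homotopic to a loop in $\Gamma^\circ\subseteq\Gamma$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}
Let $H$ be the group of homeomorphisms of $S^2$ that fix $\infty$. We use two classical properties of it.
\begin{enumerate}
\item[(H1)] The group $H$ is path connected (\cite{kneser}; see also~\cite[\S2.2]{farb-margalit}). Composing with rotations, so is the group of all (orientation-preserving) homeomorphisms of $S^2$.
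\item[(H2)] For every $w\in\Conf$, the map $H\to\Conf$, $h\mapsto h(w)$, is a surjective fibre bundle.
\end{enumerate}
We recall the proof of (H2). Given $x\in\Conf$, choose compactly supported Lipschitz functions $\chi_i$ on $\C$ with $\chi_i(x_i)=1$ and $\chi_i(x_j)=0$ for $j\ne i$. For $y$ near $x$, the map $s_y(z)=z+\sum_i\chi_i(z)(y_i-x_i)$ differs from the identity by a contraction, so belongs to $H$. It depends continuously on $y$ and sends $x$ to $y$, so $(y,h)\mapsto s_y\circ h$ is a local trivialization near $x$. This also shows that the orbits of $H$ on the connected space $\Conf$ are open, whence surjectivity.

\subsection{Connectedness with prescribed values}
We prove Theorem~\ref{thm:values}. Pre- and post-composing with rotations, we may assume $a_0=b_0=\infty$. By (H2), the map
\[e\colon H\times H\to\Conf\times\Conf,\qquad e(\psi,\phi)=\big(\psi(a_1,\dots,a_m),\;\phi(b_1,\dots,b_m)\big)\]
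is a fibre bundle. The theorem is an immediate consequence of the next two lemmas.

\begin{lem}\label{lem:form}
  The continuous map $(\psi,\phi)\mapsto\phi^{-1}\circ p\circ\psi$ sends $e^{-1}(\Gamma)$ onto $\mathscr X(a,b)$, and $e^{-1}(\Gamma^\circ)$ onto $\mathscr X^\circ(a,b)$.
\end{lem}
\begin{proof}
  For $\psi,\phi\in H$, the map $\phi^{-1}\circ p\circ\psi$ is bicritical and fixes $\infty$, and its critical points are $\infty$ and $\psi^{-1}(0)$. For $i\ge1$, it sends $a_i$ to $b_i$ if and only if $\phi(b_i)=\psi(a_i)^d$. It therefore lies in $\mathscr X(a,b)$ exactly when $e(\psi,\phi)\in\Gamma$, and in $\mathscr X^\circ(a,b)$ exactly when $e(\psi,\phi)\in\Gamma^\circ$.

  It remains to write every $f\in\mathscr X(a,b)$ in this form. Let $c\ne\infty$ be the second critical point of $f$, and put $v=f(c)$. Both critical points have local degree $d$, so $f^{-1}(\infty)=\{\infty\}$ and $f^{-1}(v)=\{c\}$; in particular $v\ne\infty$. With $\phi(z)=z-v$, the map $\phi\circ f\colon\C\setminus\{c\}\to\C^*$ is a connected $d$-sheeted covering. Since $\pi_1(\C^*)\cong\Z$ has only one subgroup of index $d$, there is a homeomorphism $\psi\colon\C\setminus\{c\}\to\C^*$ with $p\circ\psi=\phi\circ f$. It preserves orientation because $p$ and $f$ do. As $|\psi|^d=|f-v|$, it extends to an element of $H$ by $\psi(c)=0$ and $\psi(\infty)=\infty$.
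\end{proof}

\begin{lem}\label{lem:lift}
  The spaces $e^{-1}(\Gamma)$ and $e^{-1}(\Gamma^\circ)$ are path connected.
\end{lem}
\begin{proof}
  By (H1), any two points of $e^{-1}(\Gamma)$ are joined by a path $\eta$ in $H\times H$. Corollary~\ref{cor:push} gives a homotopy $F\colon[0,1]^2\to\Conf\times\Conf$ that equals $e\circ\eta$ on the bottom side of the square and maps the other three sides into $\Gamma$. Since $e$ is a fibre bundle, $F$ has a lift to $H\times H$ that equals $\eta$ on the bottom side. On the other three sides, this lift is a path in $e^{-1}(\Gamma)$ between the two given points. The argument for $\Gamma^\circ$ is identical.
\end{proof}

\subsection{The case of an $n$-cycle}
Fix distinct points $a_0,\dots,a_{n-1}$ of $S^2$ with $a_0=\infty$, and take $a=(a_0,\dots,a_{n-1})$ and $b=(a_1,\dots,a_{n-1},a_0)$. Then $\mathscr X(a,b)$ is contained in $\mathscr P_{d,n}$, and it is path connected by Theorem~\ref{thm:values}.

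Let now $f\in\mathscr P_{d,n}$, and let $c_0$ be a critical point of $f$ of exact period $n$. Using a rotation and (H2), we find a homeomorphism $h$ with $h(f^i(c_0))=a_i$ for $0\le i<n$. By (H1) there is a path of homeomorphisms $h_t$ from the identity to $h$. Then $t\mapsto h_t\circ f\circ h_t^{-1}$ is a path in $\mathscr P_{d,n}$ from $f$ to a point of $\mathscr X(a,b)$. This proves Theorem~\ref{thm:main}.\qed

\medskip
If the second critical point of $f$ is off the cycle, the last path ends in $\mathscr X^\circ(a,b)$, which is also path connected. Moreover the cycle, the critical points and the critical values move continuously along all the paths we have constructed, since they are images of fixed points of $S^2$ under continuously varying homeomorphisms. The marked space of~\cite{bartholdi} is therefore path connected as well.

\end{document}
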